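\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fw}{{\rightarrow}}
\newcommand{\bw}{{\leftarrow}}
\newcommand{\res}{\operatorname{res}}

\title{A minor theorem for positive braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the fibre surfaces of positive braid links are well-quasi-ordered by the surface minor relation, with no restriction on the number of strands. As an application, every minor-closed property of positive braid links, such as an upper bound on the difference between the genus and the topological 4-genus, is characterised by finitely many forbidden minors and can be tested in linear time.
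\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Robertson and Seymour, every infinite set of finite graphs has two members one of which is a minor of the other~\cite{RS20}. Seifert surfaces carry an analogous order, introduced by Baader and Dehornoy~\cite{BD}: a \emph{minor} of a surface $\Sigma\subset S^3$ is a surface isotopic to an incompressible subsurface of $\Sigma$. Baader used four such minors to single out the positive braid links of maximal signature~\cite{Ba}. Liechti used four others to single out the positive braid knots whose topological 4-genus $g_4$ equals the genus $g$~\cite{Li1}.

There is no minor theorem for Seifert surfaces in general. The unknotted annuli with $1,2,3,\dots$ full twists are pairwise incomparable, although, by a theorem of Rudolph, they all occur inside fibre surfaces of torus links~\cite{Ru2}. For positive braids on a bounded number of strands, on the other hand, a minor theorem follows from Higman's Lemma, as observed in~\cite{BD}. We show that the bound on the number of strands can be dropped.

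\begin{thm}
\label{main}
In every infinite sequence $\Sigma_1,\Sigma_2,\dots$ of fibre surfaces of positive braid links, there are indices $i<j$ such that $\Sigma_i$ is a minor of $\Sigma_j$.
\end{thm}

In other words, these surfaces are \emph{well-quasi-ordered}. This was left open by Baader, Dehornoy and Liechti~\cite{BDL}, who proved an approximate version, as well as the exact statement for quasipositive surfaces containing a fixed root of the full twist. Dehornoy, Lunel and de~Mesmay proved the corresponding result for plumbings of Hopf bands along trees~\cite{DLM}.

Call a property of non-split positive braid links \emph{minor-closed} if it passes from such a link to every other one whose fibre surface is a minor of its own.

\begin{cor}
\label{forbidden}
Every minor-closed property of non-split positive braid links is characterised by finitely many forbidden minors. In particular, this holds for the property $g-g_4\le c$, for every $c\ge0$.
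\end{cor}

The case $g-g_4\le c$ was asked for knots at the end of~\cite{Li1}. Liechti settled it for prime knots by bounding the positive braid index in terms of $g-g_4$, so that Higman's Lemma applies~\cite{Li2}. Corollary~\ref{forbidden} requires no such bound and no knowledge of the property. Our method also gives an algorithmic statement of the same generality.

\begin{thm}
\label{linear}
For every minor-closed property, there is an algorithm which takes a positive braid word containing every generator and decides, in time linear in its length, whether the closure has the property.
\end{thm}

Running times refer to a random access machine. As for graphs, Corollary~\ref{forbidden} and Theorem~\ref{linear} are existence results: the proofs do not produce the forbidden minors or the algorithm.

The proof of Theorem~\ref{main} has two ingredients. The first is a way of removing a strand from the middle of a braid, along a closed curve that may swing across many strands, so that the surface passes to a minor. It is modelled on the contraction of edges and the merging of columns in~\cite{Li1}. The second is Menger's theorem, applied to the braid diagram as a directed graph. It shows that the whole region between two suitable curves can be removed, provided that no curve in between meets the diagram less often. Using Menger's theorem to join separations of equal size is an idea from graph minor theory~\cite{RS4,Th}; for Eulerian directed graphs, compare~\cite{Jo}.

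\section{Positive braids and cuts}

The closure of a positive word $w$ in the braid generators $\sigma_1,\dots,\sigma_{n-1}$ bounds the \emph{canonical surface} $\Sigma(w)$, which has $n$ discs and one band for each letter. If every generator occurs, then $\Sigma(w)$ is a fibre surface~\cite{St}. Otherwise, it is a split union of fibre surfaces. We will prove Theorem~\ref{main} for all the surfaces $\Sigma(w)$. A subsurface is called \emph{incompressible} if each of its components is $\pi_1$-injective.

More generally, a positive word in the \emph{band generators}
\[
a_{t,s}=(\sigma_{t-1}\cdots\sigma_{s+1})\,\sigma_s\,(\sigma_{t-1}\cdots\sigma_{s+1})^{-1},\qquad s<t,
\]
defines a Seifert surface for its closure, in which the letter $a_{t,s}$ is a band joining the discs $s$ and $t$~\cite{Ru1,BKL}. Here $a_{s+1,s}=\sigma_s$. Removing bands, and discs to which no band is attached, produces a minor.

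\begin{rem}
\label{unique}
Let $F$ be a Seifert surface for the closure of $w$, without closed components. If $\chi(F)=\chi(\Sigma(w))$, then $F$ is isotopic to $\Sigma(w)$. If every generator occurs, this is the uniqueness of the Seifert surface of maximal Euler characteristic for a fibred link~\cite[Proposition~4.1]{EN}. In general, $\chi(F)$ is maximal by Bennequin's inequality~\cite{Be}, so $F$ admits no compressing disc. An innermost disc argument then gives splitting spheres disjoint from $F$, and the first case applies to each split factor.
\end{rem}

\subsection{Cuts}
We draw closed positive braids in the annulus $[0,1]\times S^1$. The second coordinate is the \emph{height}, all strands ascend, and $w$ is read upwards from height zero. All crossings are positive, so we need not record which strand is on top. Deleting a letter amounts to \emph{smoothing} a crossing.

The \emph{level} of a point off the diagram is the number of strands to its left on the horizontal segment through it. It is constant on complementary regions and changes by one across a strand. The regions above and below a crossing $\sigma_j$ have level $j$, and the $j$th Seifert circle separates level $j-1$ from level $j$.

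A \emph{cut} is a closed curve that meets every horizontal segment exactly once, avoids the crossings and is transverse to the strands. Its \emph{size} is the number of its intersection points with the diagram. Such a point has type $\fw$ if the strand passes from the left of the cut to its right, and type $\bw$ otherwise. Going upwards, the level of the cut drops by one at each $\fw$ and rises by one at each $\bw$. Hence the size is an even number $2k$, there are $k$ points of either type, and the highest and lowest level of the cut differ by at most $k$. The boundary circles of the annulus count as cuts of size zero.

\subsection{Pieces}
A \emph{piece} is a diagram of ascending strands in $[0,1]\times S^1$ which are allowed to begin and end on the two boundary circles, the \emph{walls}. We require each wall to have as many points of type $\fw$ as of type $\bw$. On each non-empty wall, one point of type $\fw$ is chosen as \emph{base point}. The \emph{pattern} of a wall is the word in $\fw$ and $\bw$ read upwards from the base point. The part of a braid diagram between two disjoint cuts becomes a piece once base points are chosen. Pieces with two empty walls are called \emph{closed}; they are just positive braid diagrams.

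Two pieces are \emph{equivalent} if they are related by an orientation-preserving homeomorphism of the annulus that respects the oriented strands, the two walls and the base points. It need not preserve heights. Equivalent closed pieces represent the same link and have isotopic canonical surfaces.

If the right pattern of $P$ equals the left pattern of $Q$, we obtain a piece $P\circ Q$ by reparametrising the height in $Q$ and gluing, base point to base point. Its equivalence class depends only on those of $P$ and $Q$.

For a pattern $\tau$, we define a piece $S_\tau$, the \emph{delay}, which has pattern $\tau$ on both walls. It contains a single strand at all heights, except for one short event per letter of $\tau$:
\begin{itemize}
\item at a letter $\fw$, a second strand enters through the left wall, crosses the present one and leaves through the right wall;
\item at a letter $\bw$, the present strand leaves through the left wall, and a new one enters through the right wall.
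\end{itemize}
The base points belong to the first letter of $\tau$. If $\tau$ is empty, then $S_\tau$ is one circle.

We write $P\preceq P'$ if $P$ is obtained from $P'$ by finitely many equivalences, smoothings and replacements of $X\circ S_\tau\circ Y$ by $X\circ Y$. This is a quasi-order. Comparable pieces have the same patterns, and $P\preceq P'$, $Q\preceq Q'$ imply $P\circ Q\preceq P'\circ Q'$ whenever the products are defined.

\begin{lem}
\label{delay}
If $D\preceq D'$ are closed pieces, then the canonical surface of $D$ is a minor of the canonical surface of $D'$.
\end{lem}

\begin{proof}
A smoothing removes a band, so it suffices to treat $D=X\circ Y$ and $D'=X\circ S_\tau\circ Y$. Let $w$ be the word of $D$, on $n$ strands, and let $2k$ be the size of the cut between $X$ and $Y$. Going once around the annulus, we record the crossings of $D$ and the points of this cut. Let $p$ and $p'$ be the level of the cut just before and just after such an event.

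In $D'$, the strand of the delay occupies position $p+1$. Therefore, a word $w^+$ for $D'$, on $n+1$ strands, is obtained by replacing each event by the element $x$ in the following table. In the last column, we use the braids
\[
c_p=\sigma_{p+1}^{-1}\sigma_{p+2}^{-1}\cdots\sigma_n^{-1}\quad(0\le p<n),\qquad c_n=1.
\]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{| c | c | c | c |}
\hline
event & $p'$ & $x$ & $c_p^{-1}x\,c_{p'}$ \\ \hline
$\sigma_j$ with $j<p$ & $p$ & $\sigma_j$ & $\sigma_j$ \\ \hline
$\sigma_j$ with $j>p$ & $p$ & $\sigma_{j+1}$ & $\sigma_j$ \\ \hline
$\fw$ & $p-1$ & $\sigma_p$ & $1$ \\ \hline
$\bw$ & $p+1$ & $1$ & $a_{n+1,p+1}$ \\ \hline
\end{tabular}
\end{center}
\smallskip
The first row of that column holds because $\sigma_j$ commutes with $c_p$. The second is the relation $(\sigma_n\cdots\sigma_{p+1})\sigma_{j+1}=\sigma_j(\sigma_n\cdots\sigma_{p+1})$. The third follows from $c_{p-1}=\sigma_p^{-1}c_p$, and the fourth is the definition of $a_{n+1,p+1}$.

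The cut returns to its initial level, so the product of the entries in the last column is conjugate to $w^+$. This product is the word $w$ with $k$ band generators $a_{n+1,\ast}$ inserted. Its surface $F$ has $n+1$ discs and $|w|+k=|w^+|$ bands. By Remark~\ref{unique}, $F$ is isotopic to $\Sigma(w^+)$. Removing the $k$ inserted bands and the last disc from $F$ leaves $\Sigma(w)$.
\end{proof}

\begin{example}
Let $w_n=(\sigma_1^2\sigma_2\cdots\sigma_{n-1}\sigma_n^2)^2$ for $n\ge2$. Only the first and the last generator occur four times. Hence no $w_m$ is a subword of another $w_n$, even if we allow cyclic permutations and shifts of the indices. Now take the cut of $w_n$ that has level $2$ along the two blocks $\sigma_1^2$ and level $1$ elsewhere. Inserting a delay there gives $w_n^+=w_{n+1}$, so $\Sigma(w_n)$ is a minor of $\Sigma(w_{n+1})$.
\end{example}

\section{Proof of Theorem 1}

We first find conditions under which a piece can be removed from a diagram. We then decompose the diagrams that avoid a given torus braid, and conclude by an induction on the size of a smallest cut.

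\subsection{Flows}
Regard a piece $P$ as a directed graph whose vertices are the crossings and the points on the walls. Suppose that both walls have size $2k>0$. A \emph{flow} on $P$ is a colouring of the edges, and of the circles without crossings, in red and blue such that
\begin{itemize}
\item at every crossing, there are as many incoming as outgoing red edges;
\item on both walls, the points of type $\fw$ are red and those of type $\bw$ are blue.
\end{itemize}
Given a flow, smooth every crossing at which the left incoming and the left outgoing edge have the same colour. Afterwards, every strand has one colour, and at every remaining crossing a red strand crosses a blue one. The red strands include $k$ disjoint arcs from the left to the right wall, which we call the \emph{lanes}. There are no other red strands, since a closed one would go around the annulus and meet the lanes.

Let $\gamma$ be a cut of size $2k$ in $P$. Each lane passes through one of its $k$ points of type $\fw$. So each lane meets $\gamma$ exactly once, and the points of type $\bw$ are blue. Consequently, flows and their lanes restrict to the pieces on either side of $\gamma$.

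\begin{lem}
\label{menger}
Let $P$ be the piece between two disjoint cuts of size $2k>0$ in a braid diagram. If $P$ contains no cut of size less than $2k$, then it carries a flow.
\end{lem}

\begin{proof}
Contract each wall to a single vertex. If there are $k$ edge-disjoint directed paths from the left to the right wall, we colour them red and everything else blue. This is a flow.

Otherwise, Menger's theorem gives a set $U$ of vertices, containing the left wall but not the right one, which is left by fewer than $k$ edges. At every vertex, the indegree equals the outdegree. So equally many edges enter $U$, and fewer than $2k$ edges join $U$ to its complement. In the annulus, take a thin regular neighbourhood of the union of the left wall, the crossings in $U$ and the edges with both ends in $U$. Its frontier separates the two walls, so some component $\eta$ goes once around the annulus. The curve $\eta$ meets the diagram transversely in fewer than $2k$ points.

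It remains to turn $\eta$ into a cut. Put it in general position with respect to the height, lift it to $[0,1]\times\mathbf{R}$, and orient the lift so that the height tends to $+\infty$. The points that are higher than all preceding points form a periodic family of ascending arcs. Each of the arcs in between has both ends at the same height, and we replace it by the horizontal segment joining these ends. This segment lies in $P$. The number of strands it meets is the difference of the levels of its ends, and the replaced arc meets at least that many. After tilting the segments slightly, we have a cut in $P$ of size less than $2k$, a contradiction.
\end{proof}

\begin{prop}
\label{removal}
Let $P$ be a piece with the same pattern $\tau$ on both walls. Suppose that $\tau$ is empty, or that $P$ carries a flow with a lane joining the two base points. Then $X\circ Y\preceq X\circ P\circ Y$ whenever the right-hand side is defined.
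\end{prop}

\begin{proof}
We show that smoothings turn $P$ into a piece equivalent to $S_\tau^m$ for some $m\ge0$. Here $S_\tau^m$ is the product of $m$ delays, and $S_\tau^0$ consists of disjoint arcs joining corresponding points of the two walls. If $\tau$ is empty, it suffices to smooth all crossings. So let $\tau$ have length $2k>0$, and carry out the smoothings that define the lanes. Call a remaining crossing \emph{bad} if its red strand moves from right to left.

\textit{Step 1: removing the bad crossings.} Just above a bad crossing, a red strand lies immediately to the left of a blue one. Follow these two strands upwards. As long as they are side by side, neither can leave the piece, since red strands leave on the right and blue strands on the left. So one of them reaches a crossing, and there are three possibilities for the first such crossing:
\begin{enumerate}
\item the two strands cross each other again;
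\item the red strand crosses a blue strand on its left;
\item the blue strand crosses a red strand on its right.
\end{enumerate}
In case (1), we smooth both crossings and exchange the colours of the two edges between them. This lowers the number of crossings and does not change which points are joined by lanes. In cases (2) and (3), the new crossing is bad, and we continue from there.

We claim that case (1) is eventually reached. For a bad crossing, let $\varphi$ be the number of red strands to its left at the same height. Red strands do not cross each other and never leave through the left wall. Hence, from one bad crossing to the next, $\varphi$ grows by the number of red strands that have entered through the left wall in the meantime, plus one in case (3). If case (1) never occurred, we would go around the annulus infinitely often, and $\varphi$ would grow by at least $k$ per turn. This is impossible. By induction on the number of crossings, we may thus assume that none is bad.

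\textit{Step 2: identifying the piece.} Let $\lambda_1,\dots,\lambda_k$ be the lanes in upward cyclic order, where $\lambda_1$ joins the base points. They divide the annulus into $k$ rectangles. Let $R_j$ be the one with bottom side $\lambda_j$ and top side $\lambda_{j+1}$, indices taken modulo $k$. As no crossing is bad, blue strands enter $R_j$ only through the bottom and the right side, and leave it only through the top and the left side. They are disjoint, and $R_j$ contains no closed strand.

The two walls have the same pattern, so the left and the right side of $R_j$ contain equally many blue points. Therefore, $\lambda_j$ and $\lambda_{j+1}$ carry equally many crossings, and this number $m$ is independent of $j$. The entry points and the exit points lie in complementary arcs of $\partial R_j$, so there is only one way to join them by disjoint arcs, up to isotopy. Hence the piece is determined up to equivalence by $\tau$ and $m$. The piece $S_\tau^m$ fits the same description, its lanes being the strands that enter at the letters $\fw$. So the two are equivalent.
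\end{proof}

\subsection{Sparse braids}
Fix an integer $r\ge2$, and put $N=r^2$ and $W=2(N+r)$. Call a positive word \emph{sparse} if none of the words
\[
g_i=(\sigma_{i+1}\sigma_{i+2}\cdots\sigma_{i+r})^r,\qquad i\ge0,
\]
can be obtained from it by deleting letters, that is, if no $g_i$ is a \emph{subword}.

\begin{lem}
\label{window}
Let $w$ be a positive word on $n$ strands and let $0\le i\le n-1-r$. If $g_i$ is not a subword of $w$, then the diagram of $w$ has a cut of size at most $2N$ all of whose levels lie between $i+1$ and $i+r$.
\end{lem}

\begin{proof}
Write $g_i=x_1\cdots x_N$ and match these letters in $w$, each as early as possible. This gives
\[
w=v_1x_1v_2x_2\cdots x_{s-1}v_s,
\]
where $s\le N$ and $x_j$ does not occur in $v_j$. Along $v_j$, we let the cut run at the level given by the index of $x_j$. Just before the crossing $x_j$, it moves to the level given by $x_{j+1}$, which is a different one. At the end of $w$, it returns to level $i+1$. The level rises at most $N$ times, each time by one, so the size is at most $2N$.
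\end{proof}

We use the standard facts that subsets, finite unions and finite products of well-quasi-ordered sets are well-quasi-ordered, and that every infinite sequence in such a set has an infinite non-decreasing subsequence. We also use Higman's Lemma~\cite{Hi}: the finite sequences in a well-quasi-ordered set are well-quasi-ordered, where $(x_i)\le(y_j)$ if $x_i\le y_{\phi(i)}$ for all $i$, for some strictly increasing map $\phi$.

Let $\cB$ be the set of pieces whose walls have size at most $2N$ and which have at most $W$ strands at every height.

\begin{lem}
\label{narrow}
The set $\cB$ is well-quasi-ordered by $\preceq$.
\end{lem}

\begin{proof}
After a small perturbation, all crossings and wall points have distinct non-zero heights. Record the number of strands at height zero and the wall points in order of height, noting for each its wall, its type and whether it is a base point. Call this record the \emph{frame}. There are finitely many frames. Up to equivalence, a piece is determined by its frame and by the at most $4N+1$ words in $\sigma_1,\dots,\sigma_{W-1}$ that are read before, between and after the wall points. We call these data its \emph{code}.

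Declare one code to be below another if the frames agree and each word of the first is a subword of the corresponding word of the second. This is a well-quasi-order by Higman's Lemma, and deleting a letter is a smoothing.
\end{proof}

Let $\cP_0$ be the set of all pieces that lie between two disjoint cuts of size at most $2N$ in the diagram of a sparse word, with any choice of base points. It includes the diagrams of all sparse words. Let $\cP_k\subset\cP_0$ consist of the pieces that contain no cut of size less than $2k$.

\begin{lem}
\label{trim}
Every $Q\in\cP_0$ either belongs to $\cB$, or can be divided by two cuts as $Q=B\circ Q'\circ B'$, where $Q'\in\cP_0$ and each of $B$ and $B'$ belongs to $\cB$ and contains an entire Seifert circle of the ambient diagram.
\end{lem}

\begin{proof}
Let $p$ be the lowest level of the left wall of $Q$, and let $q$ be the highest level of its right wall. If $q-p\le W$, then $Q\in\cB$. Otherwise, the intervals
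\[
[p+N+1,\ p+N+r]\qquad\text{and}\qquad[q-N-r,\ q-N-1]
\]
are disjoint, and Lemma~\ref{window} provides a cut of size at most $2N$ with levels in each of them. The left wall has level at most $p+N$ and the right wall has level at least $q-N$, so both cuts lie in $Q$. The two outer pieces have at most $N+r$ strands at every height. They contain the Seifert circles numbered $p+N+1$ and $q-N$, respectively.
\end{proof}

\begin{prop}
\label{sparse}
The set $\cP_0$ is well-quasi-ordered by $\preceq$.
\end{prop}

\begin{proof}
We prove this for all $\cP_k$ by downward induction on $k$. The set $\cP_{N+1}$ is empty, since a curve running next to a wall is a cut of size at most $2N$. Let $k\le N$, and assume that $\cP_{k+1}$ is well-quasi-ordered. By Lemma~\ref{narrow}, so is
\[
\cQ=\cB\ \cup\ \{B\circ Q'\circ B' : B,B'\in\cB,\ Q'\in\cP_{k+1}\}.
\]
It suffices to show that $\cP_k\setminus\cP_{k+1}$ is well-quasi-ordered.

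A piece $P$ in this set contains a cut of size exactly $2k$. Choose disjoint cuts $\gamma_1,\dots,\gamma_m$ of size $2k$ in the interior of $P$, ordered from left to right, such that an entire Seifert circle lies between any two consecutive ones. Take $m\ge1$ as large as possible. If $k>0$ and $m>1$, then Lemma~\ref{menger} gives a flow on the piece between $\gamma_1$ and $\gamma_m$. We pick one of its lanes and use its intersection with $\gamma_i$ as the base point of $\gamma_i$, for all $i$. If $k>0$ and $m=1$, any base point will do. We obtain a decomposition
\[
P=Q_0\circ Q_1\circ\cdots\circ Q_m.
\]

All the $Q_i$ belong to $\cQ$. Indeed, if $Q_i\notin\cB$, write $Q_i=B\circ Q'\circ B'$ as in Lemma~\ref{trim}. A cut of size $2k$ in $Q'$ would have an entire Seifert circle on either side within $Q_i$. It could be added to our family, contrary to the choice of $m$. Since sizes are even, it follows that $Q'\in\cP_{k+1}$.

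Now consider an infinite sequence in $\cP_k\setminus\cP_{k+1}$, and decompose each term in this way. Apply Higman's Lemma to the sequences $(Q_1,\dots,Q_{m-1})$, and compare the first and the last factors separately. We find a term $P=Q_0\circ\cdots\circ Q_m$, a later term $\widehat P=\widehat Q_0\circ\cdots\circ\widehat Q_{\widehat m}$ and indices
\[
0=\phi(0)<\phi(1)<\dots<\phi(m)=\widehat m
\]
with $Q_i\preceq\widehat Q_{\phi(i)}$ for all $i$.

Suppose that $\phi(i+1)>\phi(i)+1$, and let $G$ be the product of the factors of $\widehat P$ strictly between $\widehat Q_{\phi(i)}$ and $\widehat Q_{\phi(i+1)}$. The left pattern of $G$ is the right pattern of $Q_i$, and the right pattern of $G$ is the left pattern of $Q_{i+1}$. These two patterns agree. If they are not empty, then the flow chosen for $\widehat P$ restricts to a flow on $G$ with a lane joining the base points. So Proposition~\ref{removal} removes $G$. Doing this for all $i$, we obtain
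\[
P\preceq\widehat Q_{\phi(0)}\circ\widehat Q_{\phi(1)}\circ\cdots\circ\widehat Q_{\phi(m)}\preceq\widehat P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w_1,w_2,\dots$ be positive braid words with diagrams $D_1,D_2,\dots$. Choose $r\ge2$ at least as large as the length and the number of strands of $w_1$. Then $w_1$ is a subword of $g_0=(\sigma_1\cdots\sigma_r)^r$.

Suppose that some $w_j$ with $j>1$ is not sparse. Then it has a subword which is $w_1$ with shifted indices. Smoothing the other crossings and removing the superfluous circles, which are delays with empty pattern, shows that $D_1\preceq D_j$. If instead all $w_j$ with $j>1$ are sparse, then Proposition~\ref{sparse} gives indices $1<i<j$ with $D_i\preceq D_j$. In both cases, Lemma~\ref{delay} finishes the proof.
\end{proof}

\section{Minor-closed properties}

By Theorem~\ref{main}, any set of fibre surfaces of positive braid links contains finitely many members such that every member has one of these as a minor. Applied to the links that lack a minor-closed property, this gives the first statement of Corollary~\ref{forbidden}. The second follows from the first of the examples below.

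\begin{example}
The following properties are minor-closed.
\begin{enumerate}
\item The inequality $g-g_4\le c$, where for links both genera are defined using connected surfaces. Indeed, a connected subsurface of a Seifert surface can be replaced by any connected, locally flat surface in the 4-ball with the same boundary; compare~\cite{Li1}.
\item The inequality $b_1-|\sigma_\omega|\le c$, where $b_1$ is the first Betti number of the fibre and $\sigma_\omega$ is a Levine--Tristram signature. The Seifert form of a fibre surface is non-singular, so its first homology injects into that of any surface containing it. Restricting a Hermitian form to a subspace changes the signature by at most the codimension.
\item The property that the fibre surface does not have a given Seifert surface as a minor.
\end{enumerate}
\end{example}

Theorem~\ref{linear} does not require a method for recognising minors. Instead, we construct a finite automaton that reads the diagram from left to right. The argument for the finiteness of its set of states is due to Ehrenfeucht, Haussler and Rozenberg, in the setting of formal languages~\cite{EHR}.

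\begin{proof}[Proof of Theorem~\ref{linear}]
Let $\cC$ be the set of closed pieces whose canonical surface is a minor of the fibre surface of a link with the given property. A non-split positive braid link has the property exactly if its diagram lies in $\cC$. By Lemma~\ref{delay}, the set $\cC$ is closed downwards under $\preceq$. We may assume that the diagram of some word $u$ is not in $\cC$. Choose $r$ for $u$ as we did for $w_1$ above. Then every word whose diagram lies in $\cC$ is sparse.

Let $X$ be a piece with empty left wall and with a right pattern $\tau$ of length at most $2N$. Define
\[
\res(X)=\{Y : X\circ Y\in\cC\},
\]
where $Y$ ranges over the pieces with left pattern $\tau$ and empty right wall. This set is closed downwards, and $X\preceq X'$ implies $\res(X)\supset\res(X')$. If $Y\in\res(X)$, then $X$ and $Y$ belong to $\cP_0$, up to equivalence.

We claim that only finitely many sets $\res(X)$ occur. Otherwise, Proposition~\ref{sparse} yields pieces $X_1\preceq X_2\preceq\cdots$ for which the sets $\res(X_i)$ strictly decrease. Choose $Y_i\in\res(X_i)\setminus\res(X_{i+1})$. By Proposition~\ref{sparse} again, $Y_i\preceq Y_j$ for some $i<j$. But $Y_j\in\res(X_j)\subset\res(X_{i+1})$, and so $Y_i\in\res(X_{i+1})$, a contradiction.

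The \emph{states} of the automaton are these finitely many sets, each labelled by its pattern. For a state $R=\res(X)$ and a piece $Q\in\cB$ with matching left pattern, put
\[
R/Q=\{Y:Q\circ Y\in R\}=\res(X\circ Q).
\]
This is again a state. Fix two states $R$ and $R'$. The codes of the pieces $Q$ with matching patterns and $R/Q\subset R'$ form a set that is closed upwards in the order from the proof of Lemma~\ref{narrow}. It has finitely many minimal elements, so membership is decided by a fixed number of subword tests. Since $R/Q$ is the smallest state $R'$ that passes these tests, it can be computed from $R$ in time linear in the length of the code of $Q$.

Now let $w$ be the input. In a single pass through $w$, run the matching from Lemma~\ref{window} for all $i=0,r,2r,\dots$ with $i+r\le n-1$. Each letter concerns at most one value of $i$. If some $g_i$ is found as a subword, reject $w$. Otherwise, we obtain disjoint cuts which divide the diagram into pieces with fewer than $2r$ strands at every height. These pieces lie in $\cB$. Their codes can be written down in a second pass, since each crossing need only be compared with the neighbouring cuts. The total length of the codes is linear in $|w|$, because $n\le|w|+1$.

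Starting from the state of the empty annulus, read the pieces from left to right. Accept $w$ exactly if the final state contains the empty annulus.
\end{proof}

Theorem~\ref{main} does not extend to all plumbings of positive Hopf bands. Misev constructed infinitely many fibred knots of this kind with the same genus~\cite{Mi}, and their fibre surfaces are pairwise incomparable. The following intermediate class contains both the positive braid links and the plumbings of positive Hopf bands along trees.

\begin{que}
Are the fibre surfaces of fibred positive links well-quasi-ordered by the minor relation?
\end{que}

Finally, our use of Higman's Lemma gives no control over the size of the forbidden minors. For the property that motivated them in~\cite{Li1}, one may hope for more.

\begin{que}
Is there an algorithm which, given $c$, lists the forbidden minors for $g-g_4\le c$ among positive braid links?
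\end{que}

\end{document}
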